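\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[The CLT for intermittent maps by monotonicity]{A proof by monotonicity of the central limit theorem for unbounded functions of intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We show that the Perron-Frobenius operator of the
Liverani-Saussol-Vaienti map, taken with respect to the invariant probability,
preserves the nonincreasing functions. One explicit test function then gives the
optimal rate of decay of its iterates on these functions. This yields a short proof of
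the central limit theorem of Dedecker and Prieur for unbounded observables, with no
tower, induced map, distortion estimate or spectral theory. Their bounds on the
dependence coefficients and their inequality for H\"older functions are also
recovered, in a sharper form.

\medskip
\noindent{\bf Classification MSC 2020.} 37E05, 37C30, 60F05.

\section{Introduction}

Fix $\gamma\in\,]0,1[$ and put $\rho=(1-\gamma)/\gamma$. The map of Liverani, Saussol
and Vaienti (1999) is
$$
T(x)=\begin{cases} x(1+(2x)^\gamma) & \text{if } 0\le x<1/2,\\
2x-1 & \text{if } 1/2\le x\le 1.\end{cases}
$$
It has a unique absolutely continuous invariant probability $\nu$. We write
$\|\cdot\|_p$ for the norm of $\mathbb L^p(\nu)$, and set $f^{(0)}=f-\nu(f)$ and
$S_n(f)=\sum_{i=1}^n f\circ T^i$. The Perron-Frobenius operator $K$ is defined by
$$
\nu(Kf\cdot g)=\nu(f\cdot g\circ T).
$$
It is a Markov kernel, which moves a point to one of its two preimages. If
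$(X_i)_{i\ge0}$ is the stationary chain with kernel $K$ and marginal $\nu$, then
$X_{i-1}=T(X_i)$. Hence $(X_n,\dots,X_0)$ has the law of $(x,Tx,\dots,T^nx)$ under $\nu$.

For $\gamma<1/2$, the central limit theorem for H\"older observables is due to Young
(1999). Gou\"ezel (2004) treated $f(x)=x^{-a}$, and found that the normalization
$\sqrt n$ is correct for $a<1/2-\gamma$ but not for $a=1/2-\gamma$. Dedecker and Prieur
(2009) allowed singularities anywhere in $[0,1]$, by means of the following classes.
For $M>0$ and $p\in\,]1,\infty]$, say that $g\in\mathrm{Mon}(M,p,\nu)$ if $g$ is
monotonic on an open interval, vanishes outside it, and satisfies
$\nu(|g|>t)\le (M/t)^p$ for all $t>0$ (for $p=\infty$, $|g|\le M$ almost everywhere).
Let $\mathcal C(M,p,\nu)$ be the $\mathbb L^1(\nu)$-closure of the set of finite sums
$\sum a_ig_i$ with $g_i\in\mathrm{Mon}(M,p,\nu)$ and $\sum|a_i|\le1$. Their main result
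(Corollary 4.1 of their paper) is the central limit theorem for
$f\in\mathcal C(M,p,\nu)$, when $\gamma<1/2$ and $p>(2-2\gamma)/(1-2\gamma)$.

The difficulty is to estimate $K^n$ on indicators of intervals. Dedecker and Prieur
lift the problem to a Young tower, apply the cone estimates of Maume-Deschamps (2001),
and smooth the indicators. Dedecker, Gou\"ezel and Merlev\`ede (2010) later obtained the
optimal rate $n^{-\rho}$, for a larger class of maps, by inducing and operator renewal
theory.

Our proof rests on two observations. First, the density of $\nu$ is log-convex, and this
forces $K$ to preserve the nonincreasing functions. So, for such a function $f$, the
difference $u_k=K^kf-K^kf(1/2)$ has the sign of $1/2-x$. Second, $T$ moves the points of
$]0,1/2[$ to the right and those of $]1/2,1[$ to the left. So $\phi-\phi\circ T$ has the
same sign as $u_k$ when $\phi$ is decreasing, and
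$$
\mathrm{Cov}_\nu(K^kf,\phi)-\mathrm{Cov}_\nu(K^{k+1}f,\phi)=\nu\big(|u_k|\,|\phi-\phi\circ T|\big).
$$
With a suitable $\phi$, this identity gives the rate $n^{-\rho}$ (Theorem \ref{main}).
The central limit theorem (Theorem \ref{clt}) follows from this rate and the central
limit theorem for martingales. Its proof uses only Sections 2 and 4. Sections 3 and 5
are complements, which recover Theorems 3.1 and 2.1 of Dedecker and Prieur. What we
offer is the proof rather than the rates. It uses the shape of the branches of $T$, and
does not cover all the maps of Dedecker, Gou\"ezel and Merlev\`ede.

Several ingredients have precedents. That the transfer operator with respect to
\emph{Lebesgue} measure preserves nonincreasing densities was used by Lasota and Yorke
(1982) and by Liverani, Saussol and Vaienti (1999). Thaler (2000) used monotonicity
properties of the normalized operator for maps with an infinite invariant measure.
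Korepanov, Wei and Wormell (2026) verify by computer, for small intervals of $\gamma$,
that $h'/h$ and $h''/h$ are monotonic, where $h$ is the invariant density, and they
announce a proof of optimal memory loss based on these two properties. We need only the
first, and Lemma \ref{mono} proves it for every $\gamma\in\,]0,1[$. Lyapunov functions
are a classical tool for stochastically monotone chains (Lund and Tweedie (1996), Douc,
Moulines and Soulier (2007)); here the function is composed with $T$, and no small set
is needed. The martingale approximation of Section 4 is that of Hannan (1973) and Heyde
(1974). Couplings of backward orbits, as in Section 5, were used by Kloeckner (2020).

Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $\gamma$
and may change from line to line.

\section{The main inequality}

We work on $]0,1[$. Let $v_0$ and $v_1(x)=(x+1)/2$ be the inverses of the left and right
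branches of $T$, and let $Lg=v_0'\cdot g\circ v_0+\frac12\,g\circ v_1$ be the transfer
operator with respect to Lebesgue measure. The density $h$ of $\nu$ satisfies $Lh=h$.
With the version of $h$ given by Lemma \ref{mono} below, $K$ is defined at every point by
\begin{equation}\label{kernel}
Kf=\frac{L(hf)}{h}=(1-q)\,f\circ v_0+q\,f\circ v_1,\qquad\text{where}\quad q=\frac{h\circ v_1}{2h}.
\end{equation}
Let $\D$ be the set of nonincreasing functions from $]0,1[$ to $[0,1]$.

\begin{thm}\label{main}
Let $\gamma\in\,]0,1[$. For every $f\in\D$ and every $n\ge0$,
$$
\|K^nf-\nu(f)\|_1\le C(n+1)^{-\rho}.
$$
\end{thm}

\noindent{\bf Proof of Theorem \ref{main}.} We use the following lemma, which is proved
at the end of the section.

\begin{lem}\label{mono}
The density $h$ is positive, nonincreasing and log-convex on $]0,1[$, and
$h(x)\le2x^{-\gamma}$. The function $q$ is nondecreasing, and $K\D\subset\D$.
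\end{lem}

Fix $b$ with $0<b<\min(\gamma,1-\gamma)$, for instance $b=\gamma(1-\gamma)$, and let
$$
\phi(x)=x^{-b}-(1-x)^{-b},\qquad w(x)=\min(x,1-x)^{-b}.
$$
Then $\phi$ is decreasing, $|\phi|\le w$ and $w\ge1$. By the bound on $h$, the function
$w$ is integrable and $\nu(w\one_{x<\epsilon})\le C\epsilon^{1-\gamma-b}$ for all
$\epsilon>0$. If $x<1/2$, then $Tx>x$, and the concavity of $s\mapsto1-(1+s)^{-b}$ on
$[0,1]$ gives
$$
\phi(x)-\phi(Tx)\ge x^{-b}\big(1-(1+(2x)^\gamma)^{-b}\big)\ge(1-2^{-b})\,x^{\gamma}w(x).
$$
If $x>1/2$, then $Tx<x$ and $1-Tx=2(1-x)$, so that
$\phi(x)-\phi(Tx)\le-(1-2^{-b})\,w(x)$. Thus $\phi-\phi\circ T$ has the sign of $1/2-x$,
and its modulus is at least $c\,x^\gamma w$.

Let $f\in\D$, and put
$$
u_k=K^kf-K^kf(1/2),\qquad \Phi_k=\mathrm{Cov}_\nu(K^kf,\phi)=\nu(u_k\,\phi^{(0)}).
$$
By Lemma \ref{mono}, $u_k$ is nonincreasing, has the sign of $1/2-x$, and $|u_k|\le1$.
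Two nonincreasing functions have a nonnegative covariance, so
$0\le\Phi_k\le C\nu(|u_k|w)\le C$. By the definition of $K$, and since
$\nu(\phi-\phi\circ T)=0$,
\begin{equation}\label{drift}
\Phi_k-\Phi_{k+1}=\nu\big(u_k\,(\phi-\phi\circ T)\big)\ge c\,\nu\big(|u_k|\,x^\gamma w\big).
\end{equation}

Let $\epsilon>0$. Since $w\ge x^{-b}$ and $b<\gamma$, the function $w+\epsilon^{-b}$ is at
most $2\epsilon^{-\gamma}x^\gamma w$ for $x\ge\epsilon$, and at most $2w$ for $x<\epsilon$.
Moreover $\|K^kf^{(0)}\|_1\le2\|u_k\|_1$. Hence \eqref{drift} gives a constant $C_0$ such that
$$
\Phi_k+\epsilon^{-b}\|K^kf^{(0)}\|_1\le C\,\nu\big(|u_k|(w+\epsilon^{-b})\big)
\le C_0\big(\epsilon^{-\gamma}(\Phi_k-\Phi_{k+1})+\epsilon^{1-\gamma-b}\big).
$$
The left side is nonincreasing in $k$, by \eqref{drift} and because $K$ contracts
$\mathbb L^1(\nu)$. Averaging over $n\le k<2n$, we get
$$
\Phi_{2n}+\epsilon^{-b}\|K^{2n}f^{(0)}\|_1\le C_0\Big(\frac{\Phi_n}{n\epsilon^\gamma}+\epsilon^{1-\gamma-b}\Big).
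$$
Put $r=\rho-b/\gamma$, choose $\epsilon$ so that $n\epsilon^\gamma=2^{r+1}C_0$, and
multiply by $(2n)^r$. The inequality becomes
$$
(2n)^r\Phi_{2n}+c\,n^{\rho}\,\|K^{2n}f^{(0)}\|_1\le\tfrac12\,n^r\Phi_n+C .
$$
By induction, $n^r\Phi_n$ is bounded along the powers of $2$, uniformly in $f$. Therefore
so is $n^\rho\|K^{2n}f^{(0)}\|_1$. As $\|K^nf^{(0)}\|_1$ is nonincreasing in $n$ and at
most $1$, the theorem follows. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{mono}.} Let $\Lambda$ be the cone of positive,
nonincreasing, log-convex functions on $]0,1[$. It is stable under products, under sums
(by H\"older's inequality), and under $g\mapsto g\circ v$ when $v$ is increasing and
concave. Both $v_0$ and $v_1$ are increasing and concave. The derivative
$1+(1+\gamma)(2x)^\gamma$ of the left branch is also increasing and concave, so its
reciprocal lies in $\Lambda$. Composing this reciprocal with $v_0$ gives $v_0'\in\Lambda$.
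Hence $L\Lambda\subset\Lambda$, and the probability densities
$h_n=n^{-1}\sum_{k=0}^{n-1}L^k1$ belong to $\Lambda$.

We have $Lh_n-h_n=(L^n1-1)/n$, and $\int_0^xL^n1\ge x$ because $L^n1$ is a nonincreasing
density. So $\int_0^xh_n\le\int_0^xLh_n=\int_0^{v_0(x)}h_n+\int_{1/2}^{v_1(x)}h_n$. Since
$h_n$ is nonincreasing and $h_n(1/2)\le2$, this gives
$$
(x-v_0(x))\,h_n(x)\le\int_{v_0(x)}^xh_n\le\int_{1/2}^{v_1(x)}h_n\le x .
$$
Now $v_0(x)\ge x/2$, so $x-v_0(x)=2^\gamma v_0(x)^{1+\gamma}\ge x^{1+\gamma}/2$. Thus
$h_n(x)\le2x^{-\gamma}$.

By Helly's theorem and dominated convergence, a subsequence of $(h_n)$ converges,
pointwise and in $\mathbb L^1(dx)$, to a nonincreasing density $h\le2x^{-\gamma}$. The
inequality $h(tx+(1-t)y)\le h(x)^th(y)^{1-t}$ passes to the limit, and shows that $h$
would vanish identically if it vanished at one point. So $h\in\Lambda$. In particular $h$
is continuous, and $Lh=h$ because $\int|Lh_n-h_n|\le2/n$. Thus $h$ is the density of $\nu$.

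Let $\ell=\ln h$. Its right derivative $\ell'$ is nonpositive and nondecreasing, and
$v_1(x)>x$. Hence
$$
(\ln q)'(x)=\tfrac12\ell'(v_1(x))-\ell'(x)\ge-\tfrac12\ell'(x)\ge0,
$$
and $q$ is nondecreasing. Finally, let $f\in\D$ and $x<y$. Since
$f(v_0(y))\ge f(v_1(y))$ and $q(x)\le q(y)$, formula \eqref{kernel} gives
$$
Kf(x)\ge(1-q(x))f(v_0(y))+q(x)f(v_1(y))\ge Kf(y).
$$
So $Kf\in\D$. \qed

\section{The dependence coefficients}

For bounded functions $f_1,\dots,f_l$ and integers $n_1,\dots,n_l\ge0$, write
$$
K^{(n_1,\dots,n_l)}(f_1,\dots,f_l)=K^{n_1}\big(f_1K^{n_2}(f_2\cdots K^{n_l}f_l)\big).
$$
For $t\in\mathbb R^l$, let
$R_t=K^{(n,n_2,\dots,n_l)}(\one_{x\le t_1},\dots,\one_{x\le t_l})$. The coefficients of
Dedecker and Prieur are
$$
\alpha_k(n)=\sup\,\sup_t\,\nu\big(|R_t^{(0)}|\big),\qquad
\beta_k(n)=\sup\,\nu\Big(\sup_t|R_t^{(0)}|\Big),
$$
where the outer supremum is over $1\le l\le k$ and $n_2,\dots,n_l\ge1$.

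\begin{thm}\label{coef}
Let $\gamma\in\,]0,1[$. For all $k\ge1$ and $n\ge0$,
$$
c(n+1)^{-\rho}\le\alpha_k(n)\le C(n+1)^{-\rho}\quad\text{and}\quad
\alpha_k(n)\le\beta_k(n)\le C(n+1)^{-\rho}\ln(n+2).
$$
\end{thm}

\begin{rem}
Dedecker and Prieur bound $\beta_k(n)$ by $C(\delta,\gamma,k)(n+1)^{-\rho+\delta}$ for
$\delta>0$, and they take the lower bound from Sarig (2002). The upper bound on $\alpha_k$,
with a constant depending on $k$, is due to Dedecker, Gou\"ezel and Merlev\`ede (2010). For
$\beta_1$, Dedecker, Dehling and Taqqu (2015) have a bound without the logarithm. If the
indicators are centered in the definition of $R_t$, expanding the product shows that our
upper bounds hold with an extra factor $2^k$.
\end{rem}

\noindent{\bf Proof of Theorem \ref{coef}.} The set $\D$ is stable under $K$ and under
products, so $R_t=K^nf$ for some $f\in\D$. The upper bound on $\alpha_k$ is therefore
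Theorem \ref{main}.

Next, let $u=K^nf^{(0)}$ with $f\in\D$. This function is nonincreasing, $|u|\le1$, and
$\|u\|_1\le a:=\min(1,C(n+1)^{-\rho})$. Let $F(x)=\nu(]0,x[)$. If $u(x)\ge0$ then
$u(x)F(x)\le a$, and otherwise $|u(x)|(1-F(x))\le a$. Hence
$$
|u|\le\min\Big(1,\frac a{\min(F,1-F)}\Big),
$$
a bound which does not depend on $f$. Since $F$ is uniformly distributed under $\nu$, we
get $\beta_k(n)\le2\int_0^1\min(1,a/s)\,ds=2a(1-\ln a)$, as required.

For the lower bound, let $z_j=v_0^j(1)$ and $Z_j=\,]0,z_j[$. Since
$T^nZ_{n+1}=\,]0,1/2[$, the function $K^n\one_{Z_{n+1}}$ vanishes on $]1/2,1[$, so that
\begin{equation}\label{zone}
\nu(]1/2,1[)\,\nu(Z_{n+1})\le\alpha_1(n).
\end{equation}
From $h=Lh$ and $v_0'\ge1/3$ we get $h\ge h(1/2)/3$. The invariance of $\nu$ then gives
$\nu(Z_j)-\nu(Z_{j+1})=\nu(]1/2,v_1(z_j)[)\ge cz_j$. By Bernoulli's inequality,
$(2Tx)^{-\gamma}\ge(2x)^{-\gamma}-\gamma$ for $x<1/2$. As $z_1=1/2$, it follows that
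$(2z_j)^{-\gamma}\le j$ for $j\ge1$. Hence
$\nu(Z_{n+1})\ge c\sum_{j>n}j^{-1/\gamma}\ge c(n+1)^{-\rho}$. \qed

\section{The central limit theorem}

\begin{thm}\label{clt}
Let $\gamma\in\,]0,1/2[$, and let $f\in\mathcal C(M,p,\nu)$ with $M>0$ and
$p>(2-2\gamma)/(1-2\gamma)$. Then the series
$$
\sigma^2=\nu\big((f^{(0)})^2\big)+2\sum_{k\ge1}\nu\big(f^{(0)}K^kf\big)
$$
converges absolutely, $n^{-1}\mathrm{Var}_\nu(S_n(f))$ tends to $\sigma^2$, and
$n^{-1/2}S_n(f-\nu(f))$ converges in distribution under $\nu$ to $\mathcal N(0,\sigma^2)$.
\end{thm}

\noindent{\bf Two examples.} Both use only the bound $h(x)\le2x^{-\gamma}$.
\begin{enumerate}
\item The function $x^{-a}$, $a>0$, is in $\mathrm{Mon}(M,(1-\gamma)/a,\nu)$ for some $M$
if $a<1-\gamma$, so the theorem applies when $a<1/2-\gamma$. By Gou\"ezel's result for
$a=1/2-\gamma$, the condition on $p$ cannot be weakened.
\item For $x_0\in\,]0,1]$ and $0<a<1$, the function $|x-x_0|^{-a}$ is in
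$\mathcal C(M,1/a,\nu)$ for some $M$, so the theorem applies when
$a<(1-2\gamma)/(2-2\gamma)$.
\end{enumerate}

\medskip
\noindent{\bf Proof of Theorem \ref{clt}.} The class $\mathcal C(M,\infty,\nu)$ is
contained in every $\mathcal C(M,p,\nu)$, so we may assume that $p<\infty$. Note that $p>2$.

We first bound $\|K^nf^{(0)}\|_2$. If $J$ is an interval, then $\one_J$ is a difference of
two elements of $\D$, and $|K^n\one_J^{(0)}|\le1$. Theorem \ref{main} gives
$\|K^n\one_J^{(0)}\|_2^2\le a_n:=C(n+1)^{-\rho}$. Since $K$ contracts $\mathbb L^2(\nu)$,
this quantity is also at most $\nu(J)$. Any $g\in\mathrm{Mon}(M,p,\nu)$ can be written
$g=\int_0^\infty(\one_{g>s}-\one_{g<-s})\,ds$, and the sets $\{g>s\}$ and $\{g<-s\}$ are
intervals of measure at most $(M/s)^p$. By Minkowski's inequality,
$$
\|K^ng^{(0)}\|_2\le2\int_0^\infty\min\big(a_n,(M/s)^p\big)^{1/2}ds
=\frac{2pM}{p-2}\,a_n^{\frac12-\frac1p}.
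$$
This bound passes to sums $\sum a_ig_i$ with coefficients of total modulus at most $1$, and
to their $\mathbb L^1$-limits by Fatou's lemma. So, for $n\ge0$,
\begin{equation}\label{L2}
\|K^nf^{(0)}\|_2=O\big((n+1)^{-\kappa}\big),\qquad\text{where}\quad\kappa=\rho\Big(\frac12-\frac1p\Big).
\end{equation}
The assumption on $p$ says exactly that $\kappa>1/2$.

The rest is a classical martingale approximation. Replace $f$ by $f^{(0)}$, and put
$d_k=K^kf-(K^{k+1}f)\circ T$ for $k\ge0$. Since $K(g\circ T)=g$, we have $Kd_k=0$. Hence
$d_k\circ T^i$ and $d_l\circ T^j$ are orthogonal whenever $i\ne j$. Also
$\|d_k\|_2^2=\|K^kf\|_2^2-\|K^{k+1}f\|_2^2$, so the Cauchy-Schwarz inequality and
\eqref{L2} give
$$
\sum_{n\le k<2n}\|d_k\|_2\le\sqrt n\,\|K^nf\|_2=O(n^{1/2-\kappa}).
$$
Summing over the powers of $2$ shows that $\sum_k\|d_k\|_2<\infty$. Let $d=\sum_kd_k$, so
that $Kd=0$. The sum $\sum_{k<N}d_k\circ T^k$ telescopes to $f-(K^Nf)\circ T^N$, whence
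$f=\sum_kd_k\circ T^k$ in $\mathbb L^2(\nu)$. By orthogonality,
$\nu(fK^kf)=\nu(f\cdot f\circ T^k)=\sum_j\nu(d_{j+k}d_j)$. So the series defining
$\sigma^2$ converges absolutely, and $\sigma^2=\nu(d^2)$.

After cancellation, $S_n(d_k\circ T^k-d_k)$ is a sum of $2\min(k,n)$ orthogonal terms of
norm $\|d_k\|_2$. By dominated convergence,
$$
\frac{\|S_n(f)-S_n(d)\|_2}{\sqrt n}\le\sum_{k\ge0}\sqrt{2\min(k/n,1)}\;\|d_k\|_2\longrightarrow0 .
$$
As $\|S_n(d)\|_2^2=n\sigma^2$, the variance converges as stated, and it remains to prove
the central limit theorem for $S_n(d)$. This sum has the law of $\sum_{i=1}^nd(X_i)$, and
$\E(d(X_i)\,|\,X_0,\dots,X_{i-1})=Kd(X_{i-1})=0$. By Theorem \ref{main} and the density of
step functions, $K^ng\to\nu(g)$ in $\mathbb L^1(\nu)$ for every integrable $g$, so the
chain is ergodic. We conclude by the theorem of Billingsley (1961) and Ibragimov (1963):
if $(D_i)$ is a stationary ergodic sequence of square integrable martingale differences,
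then $n^{-1/2}\sum_{i=1}^nD_i$ converges in distribution to $\mathcal N(0,\E(D_1^2))$. \qed

\begin{rem}
By \eqref{L2}, $\sum_nn^{-3/2}\|\sum_{k=1}^nK^kf^{(0)}\|_2<\infty$. This is the condition
of Maxwell and Woodroofe (2000). Under it, Peligrad and Utev (2005) prove the weak
invariance principle for the partial sums of $f^{(0)}(X_i)$.
\end{rem}

\section{An inequality for H\"older functions}

For $\alpha\in\,]0,1]$, let $H_\alpha$ be the set of functions on $[0,1]$ with
$|f(x)-f(y)|\le|x-y|^\alpha$. In this section the constants may also depend on $\alpha$.
The next theorem is Theorem 2.1 of Dedecker and Prieur, without its factor
$(\ln(n_1+1))^2$.

\begin{thm}\label{holder}
Let $\gamma\in\,]0,1[$ and $\alpha\in\,]0,1]$. For all $k\ge1$ and $n_1,\dots,n_k\ge0$,
$$
\nu\Big(\sup_{f_1,\dots,f_k\in H_\alpha}
\Big|\big(K^{(n_1,\dots,n_k)}(f_1^{(0)},\dots,f_k^{(0)})\big)^{(0)}\Big|\Big)\le Ck\,(n_1+1)^{-\rho}.
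$$
\end{thm}

\noindent{\bf Proof of Theorem \ref{holder}.} Let $X_0,Y_0,U_1,U_2,\dots$ be independent,
where $X_0$ and $Y_0$ have law $\nu$ and the $U_i$ are uniform on $[0,1]$. Define two
stationary chains with kernel $K$ by
$$
\xi_i=\one_{U_i\le q(X_{i-1})},\quad X_i=v_{\xi_i}(X_{i-1}),\qquad
\eta_i=\one_{U_i\le q(Y_{i-1})},\quad Y_i=v_{\eta_i}(Y_{i-1}).
$$

\begin{lem}\label{couple}
For every $n\ge0$, $\E(|X_n-Y_n|^\alpha)\le C(n+1)^{-\rho}$.
\end{lem}

Let $m_i=n_1+\dots+n_i$. The chain $(Y_i)$ is independent of $X_0$, so the function inside
the modulus, evaluated at $X_0$, equals
$$
\E\Big(\prod_{i=1}^kf_i^{(0)}(X_{m_i})-\prod_{i=1}^kf_i^{(0)}(Y_{m_i})\,\Big|\,X_0\Big).
$$
As $|f_i^{(0)}|\le1$, its modulus is at most
$\sum_i\E(|X_{m_i}-Y_{m_i}|^\alpha\,|\,X_0)$. The theorem now follows from Lemma
\ref{couple}. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{couple}.} Since $q$ is nondecreasing, $X_0\le Y_0$
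implies $\xi_i\le\eta_i$ and $X_i\le Y_i$ for all $i$, and symmetrically. This has two
consequences. First, with $\chi=\one_{]0,1/2[}$ we have $\xi_i=1-\chi(X_i)$, so Theorem
\ref{main} gives
$$
\mathbb P(\xi_i\ne\eta_i)=\E|K^i\chi(X_0)-K^i\chi(Y_0)|\le C(i+1)^{-\rho}.
$$
Second, with $\theta=2^{-\alpha}$, the function
$G_j(x)=\E(\theta^{\xi_1+\dots+\xi_j}\,|\,X_0=x)$ is nonincreasing.

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. The map $v_0$ is $1$-Lipschitz and $v_1$ is
$\frac12$-Lipschitz. So if $\xi_i=\eta_i$ for $n-j<i\le n$, then
$|X_n-Y_n|^\alpha\le\theta^{\xi_{n-j+1}+\dots+\xi_n}$. Either this holds with $j=m$, or the
last disagreement up to time $n$ occurs at a time $n-j$ with $0\le j<m$. In the second
case one of the two chains is above $1/2$ at time $n-j$, and we apply the Markov property
to that chain. This gives
$$
\E(|X_n-Y_n|^\alpha)\le\nu(G_m)+\sum_{j=0}^{m-1}\mathbb P(\xi_{n-j}\ne\eta_{n-j})\,G_j(1/2)
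\le\nu(G_m)+Cn^{-\rho}\sum_{j\ge0}G_j(1/2).
$$

Both terms are estimated by reversing time. Let $N_j(x)$ be the number of $i$ with
$0\le i<j$ and $T^ix>1/2$, and let $B=\,]z_2,1/2[$. Every visit of an orbit to $B$ is
followed at once by a visit to $]1/2,1[$. So $N_j(x)$ is strictly increasing along the
times $j$ at which $T^jx\in B$, and
$$
\nu(B)\sum_{j\ge0}G_j(1/2)\le\sum_{j\ge0}\nu(\one_BG_j)
=\nu\Big(\sum_{j\ge0}\theta^{N_j}\,\one_B\circ T^j\Big)\le\frac1{1-\theta}.
$$
Finally, if $N_m(x)<s$ for an integer $s\ge1$, then one of the first $s$ blocks of
$\lfloor m/s\rfloor$ consecutive times contains no visit to $]1/2,1[$. By \eqref{zone} and
Theorem \ref{main}, $\nu(N_m<s)\le s\,\nu(Z_{\lfloor m/s\rfloor})\le Cs^{1+\rho}m^{-\rho}$.
Hence
$$
\nu(G_m)=\nu(\theta^{N_m})\le\sum_{s\ge1}\theta^{s-1}\nu(N_m<s)\le Cm^{-\rho},
$$
and the lemma is proved. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
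\item Billingsley, P. (1961). The Lindeberg-L\'evy theorem for martingales.
\emph{Proc. Amer. Math. Soc.} 12, 788--792.
\item Dedecker, J., Dehling, H. and Taqqu, M. S. (2015). Weak convergence of the empirical
process of intermittent maps in $\mathbb L^2$ under long-range dependence.
\emph{Stoch. Dyn.} 15. arXiv:1311.5873.
\item Dedecker, J., Gou\"ezel, S. and Merlev\`ede, F. (2010). Some almost sure results for
unbounded functions of intermittent maps and their associated Markov chains.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46, 796--821.
\item Dedecker, J. and Prieur, C. (2009). Some unbounded functions of intermittent maps for
which the central limit theorem holds. \emph{ALEA} 5, 29--45. Statement numbers refer to
arXiv:0712.2726 (December 2007).
\item Douc, R., Moulines, E. and Soulier, P. (2007). Computable convergence rates for
sub-geometric ergodic Markov chains. \emph{Bernoulli} 13, 831--848.
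\item Gou\"ezel, S. (2004). Central limit theorem and stable laws for intermittent maps.
\emph{Probab. Theory Related Fields} 128, 82--122.
\item Hannan, E. J. (1973). Central limit theorems for time series regression.
\emph{Z. Wahrsch. Verw. Gebiete} 26, 157--170.
\item Heyde, C. C. (1974). On the central limit theorem for stationary processes.
\emph{Z. Wahrsch. Verw. Gebiete} 30, 315--320.
\item Ibragimov, I. A. (1963). A central limit theorem for a class of dependent random
variables. \emph{Theory Probab. Appl.} 8, 83--89.
\item Kloeckner, B. (2020). An optimal transportation approach to the decay of correlations
for non-uniformly expanding maps. \emph{Ergodic Theory Dynam. Systems} 40. arXiv:1711.08052.
\item Korepanov, A., Wei, Y. and Wormell, C. (2026). Rigorous and effective numerics for
Liverani-Saussol-Vaienti maps. arXiv:2610.01879.
\item Lasota, A. and Yorke, J. A. (1982). Exact dynamical systems and the Frobenius-Perron
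operator. \emph{Trans. Amer. Math. Soc.} 273, 375--384.
\item Liverani, C., Saussol, B. and Vaienti, S. (1999). A probabilistic approach to
intermittency. \emph{Ergodic Theory Dynam. Systems} 19, 671--685.
\item Lund, R. B. and Tweedie, R. L. (1996). Geometric convergence rates for stochastically
ordered Markov chains. \emph{Math. Oper. Res.} 21, 182--194.
\item Maume-Deschamps, V. (2001). Projective metrics and mixing properties on towers.
\emph{Trans. Amer. Math. Soc.} 353, 3371--3389.
\item Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals
of Markov chains. \emph{Ann. Probab.} 28, 713--724.
\item Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle
for stationary sequences. \emph{Ann. Probab.} 33, 798--815.
\item Sarig, O. (2002). Subexponential decay of correlations. \emph{Invent. Math.} 150,
629--653.
\item Thaler, M. (2000). The asymptotics of the Perron-Frobenius operator of a class of
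interval maps preserving infinite measures. \emph{Studia Math.} 143, 103--119.
\item Young, L.-S. (1999). Recurrence times and rates of mixing. \emph{Israel J. Math.}
110, 153--188.
\end{list}}

\end{document}
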